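\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{The Sample Complexity of Forecast Aggregation:\\ With/Without Peer Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many past events are needed to learn an $\eps$-optimal way of combining $n$ Bayesian forecasts? Lin and Chen (2023) placed the answer between $1/\eps$ and $1/\eps^2$, conjectured that $1/\eps$ is correct, and asked whether eliciting more than forecasts can save samples. We prove the conjecture and answer the question, with bounds that are tight up to absolute constants. For confidence $1-\delta$, the sample complexity is $\Theta((m^n+\log\frac1\delta)/\eps)$ when each forecaster has $m$ possible signals. It is $\Theta((k+\log\frac1\delta)/\eps)$ when the signals are independent conditioning on one of $k$ outcomes, whatever the number of forecasters and signals. If these forecasters also report their expectations for their peers' forecasts, the worst-case complexity drops to $\Theta(\log\frac1\delta/\sqrt\eps)$ for two outcomes, and does not drop for three or more. Our main upper bound also gives the optimal distribution-free rate for learning Luce choice models, with no assumption on the range of the weights.
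\end{abstract}

\section{Introduction}

Ten forecasters, who study independent evidence, all tell us ``40\% rainy''. In a desert this is overwhelming evidence of rain, and in a rainforest it is overwhelming evidence of sunshine. Suppose we do not know which place we are in, but we have a record of earlier days, with the forecasts and the weather that followed. How long must the record be before we can aggregate almost optimally?

\citet{lin2023} call this the sample complexity of forecast aggregation. A learner sees $T$ independent samples of the forecasts and the outcome. With probability $1-\delta$, it must output an aggregator whose squared loss is within $\eps$ of the Bayesian aggregator's. For a binary outcome they prove
\[
\Omega\Big(\frac{m^{n-2}+\log\frac1\delta}{\eps}\Big)\le T\le O\Big(\frac{m^{n}+\log\frac1\delta}{\eps^2}\Big)
\]
when each of $n$ forecasters has $m$ possible signals, and
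\[
\Omega\Big(\frac1\eps\log\frac1\delta\Big)\le T\le O\Big(\frac1{\eps^2}\log\frac1{\eps\delta}\Big)
\]
when the signals are conditionally independent. Their extension to $k$ outcomes has the same quadratic gap. They conjecture that the right dependence is $1/\eps$. They also ask whether additional reports, such as predictions about the other forecasters, reduce the number of samples.

\citet{kong2024} studies such a report in the one-shot framework of \citet{arieli2018}, where there are no samples. Each forecaster gives her \emph{peer expectation}, the value she expects the others' average forecast to take. Kong's key idea is to look at the forecasts from the perspective of someone who knows the outcome $W$. Under conditional independence, this shows that the peer expectation is an affine function of the forecast, and that the unknown prior is a fixed point of the function. Aggregation then reduces to finding a proxy for this fixed point.

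We bring this idea to learning from samples and use it for the second question. Without peer expectations, we fit the prior by maximum likelihood, which amounts to solving a similar fixed-point equation on the sample. With them, we read the affine function directly from two reports.

\subsection{Summary of Results \& Techniques}

All constants hidden in this paper are absolute. Table~\ref{table:bounds} collects the bounds.

\paragraph{General Structure} For all $n,m,k\ge2$, the sample complexity is $\Theta((m^n+\log\frac1\delta)/\eps)$. Neither the number of outcomes nor the peer expectations affect it.

\paragraph{Conditionally Independent} This is our main result. For all $n,k\ge2$, the sample complexity is $\Theta((k+\log\frac1\delta)/\eps)$. There is no factor of $\log\frac1\eps$ or $\log k$, and no assumption on the prior or on how informative the forecasters are.

\paragraph{Conditionally Independent with Peer Expectation}
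\begin{description}
\item[Two Outcomes] $O(\log\frac1\delta/\sqrt\eps)$ samples suffice for every $n$, even if the past outcomes are never revealed. This is tight for $n=2$.
\item[More Outcomes] For $k\ge3$ and $n=2$, $\Omega((k+\log\frac1\delta)/\eps)$ samples are still necessary.
\end{description}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\hline
 & General & Cond.\ Independent & Cond.\ Independent\\[-4pt]
 & & $k=2$ & $k\ge3$\\
\hline\hline
Forecasts ($\ell=1$) & $(m^n+\log\frac1\delta)/\eps$ & $\log\frac1\delta/\eps$ & $(k+\log\frac1\delta)/\eps$\\
\hline
+ Peer Expectation ($\ell=2$) & $(m^n+\log\frac1\delta)/\eps$ & $\log\frac1\delta/\sqrt\eps\ ^*$ & $(k+\log\frac1\delta)/\eps\ ^*$\\
\hline
\end{tabular}
\caption{Sample complexity, up to absolute constants. All upper and lower bounds hold for every $n\ge2$, except that the lower bounds in the starred entries are proved for $n=2$.}\label{table:bounds}
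\end{table}

\paragraph{Insights Behind the Aggregators} Conditionally independent forecasts can be aggregated optimally once the prior $\mu$ is known. The empirical outcome frequency is a poor proxy when $n$ is large, because the aggregation formula multiplies any error in $\log\mu$ by $n-1$.
\begin{description}
\item[Fixed Point of the Aggregated Forecast $\Rightarrow$ Optimal Proxy] We pick the maximum likelihood proxy, for which a fixed-point equation for the aggregated forecast itself holds on the sample. This proxy may be far from $\mu$, but only in ways that barely change the aggregated forecast.
\item[One Change of Forecast $\Rightarrow$ Exact Prior] With two outcomes, two different reports of one forecaster determine her affine function, and hence $\mu$. If nobody's report ever changes, the forecasters have little to learn from each other.
\end{description}

\paragraph{Main Techniques} The general structure needs only standard tools. Most of the work is in the upper bound for $k$ outcomes.
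\begin{description}
\item[Counting Outcome Frequencies] The fitted proxy depends on the past outcomes only through their counts. We bound the number of plausible count vectors by a determinant, and the probability of each by its inverse. The determinants cancel, which removes the logarithms from the error on the sample.
\item[Electrical Network] The Hessian of the log-likelihood defines a network on the $k$ outcomes. Deleting a sample sends a current through it. We use effective resistances to show that the deletions, taken one at a time, change the fitted forecasts by $O(k)$ in total.
\end{description}

\subsection{Related Work}

\paragraph{Forecast Aggregation} The closest work is \citet{lin2023}, whose model we use. The one-shot problem was introduced by \citet{arieli2018} and developed by \citet{guo2025} and \citet{chen2026}. \citet{babichenko2021} and \citet{guo2026} study online versions. The use of predictions about peers goes back to \citet{prelec2004} and, for forecasts, \citet{palley2019}. From \citet{kong2024} we take $W$'s perspective, the recovery of the prior from two distinct reports, and the idea of two priors that produce the same forecast and peer expectation. The view of the prior as a stationary distribution is due to \citet{samet1998}.

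\paragraph{Fast Rates} Rates of order $1/T$ for squared loss are classical \citep{lee1998,gyorfi2002}, and our warm-up is a high-probability analysis of the usual partitioning estimate. In the conditionally independent setting, generic covering arguments leave logarithmic factors, which we remove. Our route through leave-one-out errors follows \citet{haussler1994}. Its conversion to high probability, by averaging over prefixes with a forward and a backward martingale, is due to \citet{adenali2023}. We control the change of the Hessian as in \citet{bach2010}. Fourier analysis of sums of categorical variables appears in \citet{diakonikolas2016}.

\paragraph{Choice Models} Our proxy is a maximum likelihood estimate in the model of \citet{luce1959} with known offsets. Its description as a stationary distribution was noted by \citet{maystre2015}. \citet{shah2016} and \citet{hendrickx2019} estimate the weights of such models, the latter through effective resistance, when the ratios of the weights are bounded. We cannot assume this, since our weights are $\mu(w)^{1-n}$.

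\section{Model}

\paragraph{Forecasts} The outcome $W$ takes values in $\{0,\dots,k-1\}$. Agent $i\in\{1,\dots,n\}$ receives a private signal $S_i$ from a finite set. The agents know the joint distribution $Q$ of $(W,S_1,\dots,S_n)$, and $\mu$ denotes the distribution of $W$. Agent $i$'s forecast is the vector $f_i=\Pr_Q[W=\cdot\mid S_i]$. When $k=2$ we often identify a probability vector with its probability of $W=1$.

\paragraph{Peer Expectation} Agent $i$'s peer expectation is $p_i=\E_Q[\frac1{n-1}\sum_{j\ne i}f_j\mid S_i]$. At level $\ell=1$ she reports $f_i$, and at level $\ell=2$ she reports $(f_i,p_i)$. The profile of all reports is $r$.

\paragraph{Learner} An aggregator $a$ maps profiles to probability vectors. The optimal one is $f^*(r)=\Pr_Q[W=\cdot\mid r]$. The excess squared loss, or \emph{regret}, of $a$ is
\[
L(a,Q)=\E_Q\|a(r)-f^*(r)\|_2^2 .
\]
A learner maps $T$ independent samples of $(r,W)$ to an aggregator. The sample complexity of a family $\mathcal Q$ is the least $T$ such that some learner achieves $L(a,Q)\le\eps$ with probability at least $1-\delta$, for every $Q\in\mathcal Q$. We assume that $\eps$ and $\delta$ are below a small absolute constant. The letters $c,C$ denote positive absolute constants that may change from line to line, and $e_w$ is the $w$-th unit vector.

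\subsection{Warm-up: General Structure}

Suppose each agent has at most $m$ signals. At either level there are $M\le m^n$ possible profiles. Let $a(r)$ be the average of $e_W$ over the $T_r$ samples with profile $r$, or the uniform vector if $T_r=0$.

\begin{proposition}\label{prop:general}
With probability at least $1-\delta$, $L(a,Q)\le C(m^n+\log\frac1\delta)/T$.
\end{proposition}

\begin{proof}
Let $B$ be the set of profiles with $T_r<T\Pr[r]/2$. A fixed set $A$ receives fewer than $T\Pr[A]/2$ samples with probability at most $e^{-T\Pr[A]/8}$. By a union bound over the $2^M$ sets, $\Pr[r\in B]\le 8(M+\log\frac2\delta)/T$ except with probability $\delta/2$.

Condition on the sampled profiles, and let $V_r=T_r\|a(r)-f^*(r)\|_2^2$. The $V_r$ are independent and $\E V_r\le1$. McDiarmid's inequality gives $\Pr[\sqrt{V_r}\ge1+x]\le e^{-x^2}$, so $\E e^{V_r/4}\le4$. Hence $\sum_rV_r\le 4(M\log4+\log\frac2\delta)$ except with probability $\delta/2$. Finally, $L(a,Q)\le2\Pr[r\in B]+\frac2T\sum_rV_r$.
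\end{proof}

\section{Conditionally Independent Agents}

Throughout this section, $S_1,\dots,S_n$ are independent conditioning on $W$.

\subsection{$W$'s Perspective with $k$ Outcomes}

Let $O_i$ be the matrix whose row $w$ is $\E[f_i\mid W=w]$. For $k=2$, write $o_i=\E[f_i\mid W=1]$ and $z_i=\E[f_i\mid W=0]$. Let $X(w)=\prod_if_i(w)$, and for $\phi\in\mathbb R^k$ define
\[
P_\phi(X)(w)=\frac{e^{\phi_w}X(w)}{\sum_{w'}e^{\phi_{w'}}X(w')}.
\]
The following is the $k$-outcome form of an observation of \citet{kong2024}.

\begin{observation}\label{obs:perspective}
We have $\mu O_i=\mu$ and $p_i=f_i\cdot\frac1{n-1}\sum_{j\neq i}O_j$. Moreover $f^*=P_{\phi^*}(X)$, where $\phi^*_w=(1-n)\log\mu(w)$.\footnote{If $\mu(w)=0$, then $X(w)=0$ always, and we set $\phi^*_w=0$.}
\end{observation}

\begin{proof}
First, $\mu O_i=\E f_i=\mu$. For $j\neq i$, conditional independence gives $\E[f_j\mid S_i]=\sum_wf_i(w)\E[f_j\mid W=w]$. Finally, $\Pr[S_i\mid W=w]$ is proportional to $f_i(w)/\mu(w)$. So the posterior given all signals is $P_{\phi^*}(X)$, which is a function of $r$.
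\end{proof}

The aggregated forecast $f^*$ is also a posterior, so its matrix $O$ satisfies $\mu O=\mu$ too. On samples $(X_t,W_t)_{t\le s}$, the equation $\mu O=\mu$ for the aggregator $P_\phi$ reads
\begin{equation}\label{eq:fixed}
\sum_{t\le s}P_\phi(X_t)=N,\qquad\text{where } N=\sum_{t\le s}e_{W_t}.
\end{equation}
The expected Jacobian of the left side at $\phi^*$ is $s\cdot\diag(\mu)(I-O)$. This is the Laplacian of a network on the outcomes, and its empirical version drives the analysis.

\subsection{Upperbound}

\paragraph{Fixed Point Aggregator} Equation~\eqref{eq:fixed} may have no finite solution, so we regularize it. Let $\psi(\phi)=\log\sum_we^{\phi_w}-\frac1k\sum_w\phi_w$. This function is nonnegative, and it is coercive and strictly convex modulo constant vectors. For $\eta>0$, let $\hat\phi_s$ minimize
\[
G(\phi)=\sum_{t\le s}-\log P_\phi(X_t)(W_t)+\eta\psi(\phi).
\]
The minimizer is unique modulo constants, and it satisfies
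\begin{equation}\label{eq:stationary}
N-\sum_{t\le s}P_{\hat\phi_s}(X_t)=\eta\nabla\psi(\hat\phi_s).
\end{equation}

\begin{definition}[Fixed Point Aggregator]
Let $\mathcal S$ be the set of integers in $(T/2,T]$, and
\[
a_{fp}(X)=\lim_{\eta\downarrow0}a_\eta(X),\qquad a_\eta(X)=\frac1{|\mathcal S|}\sum_{s\in\mathcal S}P_{\hat\phi_{s-1}}(X).
\]
\end{definition}

The limit exists. Indeed, \eqref{eq:stationary} is a system of rational equations in $\eta$ and the $e^{\phi_w}$, with a unique normalized positive solution. So each coordinate of $a_\eta(X)$ is a bounded semialgebraic function of $\eta$.

We bound the squared Hellinger distance $H^2(\pi,q)=\sum_w(\sqrt{\pi(w)}-\sqrt{q(w)})^2\le2$.

\begin{theorem}\label{thm:main}
Let $X$ have any distribution on nonzero nonnegative vectors in $\mathbb R^k$, and let $W\sim P_{\phi^*}(X)$ for any $\phi^*\in\mathbb R^k$. With probability at least $1-\delta$ over $T$ samples,
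\[
\E_X H^2\big(a_{fp}(X),P_{\phi^*}(X)\big)\le C\,\frac{k+\log\frac1\delta}{T}.
\]
\end{theorem}

Since $\|\pi-q\|_2^2\le4H^2(\pi,q)$, Observation~\ref{obs:perspective} gives the following.

\begin{corollary}
In the conditionally independent setting, $O((k+\log\frac1\delta)/\eps)$ samples suffice for every $n$.
\end{corollary}

\paragraph{Proof sketch} We first show that the fitted forecasts have total error $O(k)$ on the sample (Claim~\ref{claim:fit}). We then show that a fitted forecast usually changes little when its own sample is deleted (Claim~\ref{claim:stable}). The exceptions are samples that carry much of the network's conductance, and samples whose outcome is electrically far from the forecast. There are $O(k)$ of each kind (\eqref{eq:foster} and Claim~\ref{claim:far}). This bounds the leave-one-out error, which two martingales turn into a bound on the regret.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
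It suffices to prove the bound for $a_\eta$ whenever $\eta\le1$ and $\eta\psi(\phi^*)\le1$. The theorem then follows by bounded convergence and Fatou's lemma.

Fix $s$, and condition on $X_1,\dots,X_s$. Let $\pi_t=P_{\phi^*}(X_t)$ be the true forecast and $q_t=P_{\hat\phi_s}(X_t)$ the fitted one. Let $q_t^-$ be the forecast at $X_t$ when sample $t$ is deleted from $G$. Define
\[
\HH=\sum_{t\le s}H^2(q_t,\pi_t),\qquad D_s=\sum_{t\le s}H^2(q_t^-,\pi_t).
\]

\begin{claim}\label{claim:fit}
$\E e^{\HH/4}\le e^{Ck}$.
\end{claim}

For a probability vector $q$, let $\Gamma(q)=\diag(q)-qq^\top$, so that $v^\top\Gamma(q)v=\Var_q(v)$. The Hessian of $G$ at $\hat\phi_s$ is
\[
\Lambda=\sum_{t\le s}\Gamma(q_t)+\eta\,\Gamma(P_{\hat\phi_s}(\mathbf 1)).
\]
It is the Laplacian of a network with positive conductances. Let $R(w,w')=(e_w-e_{w'})^\top\Lambda^+(e_w-e_{w'})$ be the effective resistance, and define
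\[
h_t=\tr(\Lambda^+\Gamma(q_t))=\frac12\sum_{w,w'}q_t(w)q_t(w')R(w,w'),\qquad d_t=\sum_wq_t(w)R(W_t,w).
\]
Since $\sum_t\Gamma(q_t)\preceq\Lambda$, we have a form of Foster's theorem:
\begin{equation}\label{eq:foster}
\sum_th_t\le k .
\end{equation}

\begin{claim}\label{claim:stable}
If $h_t\le\frac12$ and $d_t\le\frac1{50}$, then $H^2(q_t^-,q_t)\le11h_t$.
\end{claim}

\begin{claim}\label{claim:far}
There is a random variable $Y\ge0$ with $\E e^Y\le4^k$ such that at most $C(k+\HH+Y)$ indices $t$ satisfy both $h_t\le\frac1{400}$ and $d_t>\frac1{50}$.
\end{claim}

The three claims are proved in Appendix~\ref{sec:proofs}. By \eqref{eq:foster}, at most $400k$ indices have $h_t>\frac1{400}$. These indices, and those counted in Claim~\ref{claim:far}, each have $H^2(q_t^-,q_t)\le2$. Claim~\ref{claim:stable} covers all the others. Therefore
\[
D_s\le2\HH+2\sum_tH^2(q_t^-,q_t)\le C(k+\HH+Y).
\]
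By the Cauchy--Schwarz inequality, $\E e^{cD_s}\le e^{Ck}$. This also holds without conditioning on the $X_t$. As $D_s\ge0$ and $\sum_{s\in\mathcal S}1/s\le1$, Jensen's and Markov's inequalities give, except with probability $\delta/3$,
\begin{equation}\label{eq:loo}
\sum_{s\in\mathcal S}D_s/s\le C\big(k+\log\tfrac3\delta\big).
\end{equation}

It remains to pass to a fresh sample. Let $Z_s=H^2(P_{\hat\phi_{s-1}}(X_s),P_{\phi^*}(X_s))\in[0,2]$, and let $\bar Z_s$ be its expectation given the first $s-1$ samples. Since $e^{-x}\le1-x/2$ on $[0,1]$,
\[
\E\exp\sum_{s\in\mathcal S}\big(\bar Z_s/4-Z_s/2\big)\le1 .
\]
Let $\mathcal G_s$ be generated by the unordered collection of the first $s$ samples, together with the samples after $s$. These $\sigma$-algebras decrease with $s$. The variable $Z_s$ is $\mathcal G_{s-1}$-measurable, and $\E[Z_s\mid\mathcal G_s]=D_s/s$ by exchangeability. Since $e^x\le1+2x$ on $[0,1]$,
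\[
\E\exp\sum_{s\in\mathcal S}\big(Z_s/2-D_s/s\big)\le1 .
\]
Except with probability $2\delta/3$, both exponents are at most $\log\frac3\delta$. Together with \eqref{eq:loo}, this gives $\sum_{s\in\mathcal S}\bar Z_s\le C(k+\log\frac1\delta)$. Finally, $H^2$ is convex, so $\E_XH^2(a_\eta(X),P_{\phi^*}(X))\le\frac2T\sum_{s\in\mathcal S}\bar Z_s$.
\end{proof}

\subsection{Better Upperbound with Peer Expectation}

Let $k=2$ and $\ell=2$. Observation~\ref{obs:perspective} becomes
\begin{equation}\label{eq:line}
p_i-\mu=\rho_i(f_i-\mu),\qquad \rho_i=\frac1{n-1}\sum_{j\ne i}(o_j-z_j).
\end{equation}
The slope $\rho_i$ equals $1$ only if all the other agents always know $W$.

\begin{definition}[Two Point Aggregator]
Given the current profile, $a_{tp}$ uses the first rule that applies.
\begin{enumerate}
\item If some current forecast is $0$ or $1$, output it.
\item If some agent's current report $(f,p)$ and one of her past reports $(f',p')$ have $f\neq f'$, set $\hat\mu=\frac{f'p-fp'}{f'-f-p'+p}$. Output the optimal forecast of Observation~\ref{obs:perspective} for the prior $\hat\mu$.
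\item Output $f_1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:peer}
For every $n\ge2$, if $T\ge1+\sqrt{2/\eps}\,\log\frac1\delta$, then $L(a_{tp},Q)\le\eps$ with probability at least $1-\delta$.
\end{proposition}

\begin{proof}
Rule 1 has no regret. If it does not apply, then no agent always knows $W$, so $\rho_i<1$ for all $i$. The line \eqref{eq:line} then has $\mu$ as its only fixed point. The value $\hat\mu$ is the fixed point of the line through $(f,p)$ and $(f',p')$. So rule 2 has no regret either.

By \eqref{eq:line}, each report is determined by its forecast. Hence rule 3 is used only if all $T$ samples have the same profile $r$, and only on that profile. Let $\Pr[r]=1-\beta$. Given agent 1's forecast in $r$, the profile equals $r$ with probability at least $1-\beta$. Therefore $|f_1-f^*(r)|\le\beta$, and the regret is at most $2\beta^2$. The regret can exceed $\eps$ only if $\beta>\sqrt{\eps/2}$, which has probability at most
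\[
\sum_{r:\ \Pr[r]<1-\sqrt{\eps/2}}\Pr[r]^T\le\big(1-\sqrt{\eps/2}\big)^{T-1}\le\delta.\qedhere
\]
\end{proof}

\subsection{Extensions}

\paragraph{A Public Signal} Suppose the agents and the aggregator all see a signal $S$ with $d$ values, and the private signals are independent conditioning on $(S,W)$. Treat the pair $(S,W)$ as the outcome. Theorem~\ref{thm:main} then shows that $O((dk+\log\frac1\delta)/\eps)$ samples suffice.

\paragraph{Choice Models} Let $X$ be the indicator vector of a random menu of items. Then $P_{\phi^*}(X)$ is Luce's choice model, and menus of size two give the Bradley--Terry model. Theorem~\ref{thm:main} learns the choice probabilities at rate $(k+\log\frac1\delta)/T$ for every distribution of menus and all weights. This rate is optimal, since a single menu containing every item already poses the problem of learning a distribution on $k$ points in Hellinger distance.

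\section{Lowerbound}

\begin{theorem}\label{thm:lower}
The lower bounds in Table~\ref{table:bounds} hold.
\end{theorem}

\paragraph{Proof sketch} Nature hides independent bits in rare events. A learner that has not seen an event cannot know its bit. One lemma covers all cases, and we then design priors whose reports do not give the bits away.

\begin{lemma}\label{lem:hidden}
Let $(Q_\sigma)_{\sigma\in\{0,1\}^d}$ be priors with the following properties.
\begin{enumerate}
\item A sample can be generated by first drawing $J\in\{0,\dots,d\}$, where $\Pr[J=j]=q$ for $j\ge1$ and $dq\le\frac12$. Given $J=j\ge1$, the sample's distribution depends only on $\sigma_j$. Given $J=0$, it does not depend on $\sigma$.
\item There are distinct profiles $r_1,\dots,r_d$, each of probability at least $\alpha$ under every $Q_\sigma$. The vector $f^*(r_j)$ depends only on $\sigma_j$, and its two values are at distance at least $\gamma$.
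\end{enumerate}
If $d\alpha\gamma^2>16\eps$, the sample complexity is $\Omega((d+\log\frac1\delta)/(dq))$.
\end{lemma}

\begin{proof}
Draw $\sigma$ uniformly, and call $j\geq1$ \emph{missed} if no sample has $J=j$. Given the samples, their labels $J$ and the learner's randomness, the missed bits are independent and uniform. For each missed $j$, at least one value of $\sigma_j$ puts $f^*(r_j)$ at distance at least $\gamma/2$ from $a(r_j)$. Thus, if at least $d/2$ indices are missed, the regret is at least $\frac d4\cdot\alpha\cdot\frac{\gamma^2}4>\eps$ with probability at least $\frac12$.

If $T\le1/(4q)$, Markov's inequality shows that at least $d/2$ indices are missed with probability at least $\frac12$. The learner then fails with probability at least $\frac14>\delta$. Also, all indices are missed with probability $(1-dq)^T\ge4^{-dqT}$, which forces $\delta\ge\frac12\cdot4^{-dqT}$. The two bounds on $T$ prove the lemma.
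\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{General structure.} We use only the outcomes $0$ and $1$. Let $\beta=600\eps$. With probability $1-\beta$, all signals equal $1$ and $W=1$. Otherwise the signal vector $s$ is uniform on $\{1,\dots,m\}^n$. Consider the disjoint blocks
\[
\{2b-1,2b\}\times\{2b'-1,2b'\}\times\{s_3\}\times\dots\times\{s_n\},
\]
of which there are $d=\lfloor m/2\rfloor^2m^{n-2}\ge m^n/9$. In the uniform branch, $W=1$ with probability
\[
\frac12-\frac{s_1+\dots+s_n}{4nm}+\frac{(-1)^{\sigma_j+s_1+s_2}}4\qquad\text{if $s$ is in block $j$},
\]
and the last term is omitted if $s$ is in no block.

Given any single signal, the last term averages to zero. So the forecasts do not depend on $\sigma$. They are strictly decreasing in the signal, so the profile identifies $s$. The distribution of the signals does not depend on $\sigma$ either, and hence neither do the peer expectations.\footnote{For the same reason, expectations of any higher level do not help.} Let $r_j$ be the profile of the point of block $j$ with $s_1$ and $s_2$ even. Lemma~\ref{lem:hidden} applies with $q=4\beta/m^n$, $\alpha=\beta/m^n$ and $\gamma=\frac12$.

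\paragraph{Prior Design} For a binary outcome, a conditionally independent prior is specified by $\mu$ and, for each agent, a distribution $\nu_i$ of forecasts with mean $\mu$. Agent $i$ receives the signal $x$ with probability $\nu_i(x)x/\mu$ if $W=1$, and with probability $\nu_i(x)(1-x)/(1-\mu)$ if $W=0$. A direct computation gives $o_i-z_i=\Var(f_i)/(\mu(1-\mu))$. When $\nu_i$ is supported on two given points, it is determined by $\mu$.

\emph{Two outcomes, $\ell=1$.} Let $x=600\eps$ and $\mu\in\{x,2x\}$. Agent 1's forecast lies in $\{0,\frac12\}$, and every other forecast lies in $\{x,1\}$. The sample with profile $(0,x,\dots,x)$ and $W=0$ has probability $1-2\mu\ge1-4x$. The profile $(\frac12,x,\dots,x)$ has probability at least $\mu\geq x$. On this profile, $f^*=\frac12$ if $\mu=x$, and $f^*\le\frac13$ if $\mu=2x$. Apply Lemma~\ref{lem:hidden} with $d=1$, $q=4x$, $\alpha=x$ and $\gamma=\frac16$.

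\emph{Two outcomes, $\ell=2$, $n=2$.} For $x\le\frac1{28}$, let both forecasts lie in $\{x,y\}$, where either
\[
\mu=3x,\quad y=\mu+\tfrac34(1-\mu),\qquad\text{or}\qquad \mu=4x,\quad y=\mu+\tfrac89(1-\mu).
\]
The variance of a forecast is $(\mu-x)(y-\mu)$, so $o_i-z_i$ equals $\frac12$ in the first case and $\frac23$ in the second. By \eqref{eq:line}, the forecast $x$ comes with the peer expectation $2x$ in both cases. Each agent forecasts $y$ with probability at most $\mu/y\le5x$. So with probability at least $1-14x$, both agents report $(x,2x)$ and $W=0$.

On this profile the optimal odds are $(\frac x{1-x})^2(\frac1\mu-1)\le1$. They differ by at least $x/12$ between the two cases, so the two values of $f^*$ differ by at least $x/48$. Take $x=300\sqrt\eps$, and apply Lemma~\ref{lem:hidden} with $d=1$, $q=14x$, $\alpha=\frac12$ and $\gamma=x/48$.

\emph{Three or more outcomes.} We need two binary priors that share a profile of constant probability on which $f^*$ differs by a constant. For $\ell=2$ and $n=2$, take the previous pair with $x=\frac1{28}$. For $\ell=1$ and any $n$, take $\mu=\frac13$ with forecasts in $\{0,\frac12\}$, and $\mu=\frac23$ with forecasts in $\{\frac12,1\}$. The profile $(\frac12,\dots,\frac12)$ has probability at least $\frac13$ under both, and $f^*$ is at least $\frac23$ under the first and at most $\frac13$ under the second.

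Form $d=\lfloor(k-1)/2\rfloor\ge k/4$ disjoint pairs of outcomes, and keep one further outcome aside. With probability $q=C\eps/d$, the outcome lies in pair $j$. In that case every agent learns $j$, and the outcome and the remaining signals follow the binary prior selected by $\sigma_j$. With probability $1-dq$, the outcome is the one kept aside and every agent learns this. The signals are conditionally independent, because $j$ is a function of $W$. Lemma~\ref{lem:hidden} applies with $\alpha\ge q/3$ and a constant $\gamma$, once $C$ is large enough.
\end{proof}

\section{Conclusion and Discussion}

We have determined the sample complexity of forecast aggregation up to absolute constants, for general and for conditionally independent signals. The dependence on accuracy is $1/\eps$, as Lin and Chen conjectured. In the worst case, peer expectations save samples only when the signals are conditionally independent and the outcome is binary, and there the saving is quadratic. Several questions remain.

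\paragraph{Samples vs.\ Forecasters} Our lower bounds for conditionally independent agents with peer expectations use two agents. More agents may reduce the number of samples, and we have not determined the trade-off.

\paragraph{Higher Levels} With $k\ge3$ conditionally independent outcomes, we do not know the sample complexity as a function of the level of expectations.

\paragraph{A Single Proxy} The aggregator $a_{fp}$ averages the forecasts of several fitted priors. It would be interesting to know whether one fitted prior attains the same dependence on $\delta$.

\appendix

\section{Additional Proofs}\label{sec:proofs}

We keep the notation of the proof of Theorem~\ref{thm:main}, and write $\hat\phi=\hat\phi_s$ and $H_t=H(q_t,\pi_t)$. The $X_t$ are fixed, and the outcomes $W_t\sim\pi_t$ are independent. We repeatedly use the pointwise inequality
\begin{equation}\label{eq:pointwise}
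x\le2y+2(\sqrt x-\sqrt y)^2\qquad(x,y\geq0).
\end{equation}

\begin{proof}[Proof of Claim~\ref{claim:fit}]
The vectors $\hat\phi$ and $q_t$, and hence $\HH$, are functions of the count vector $N$. Fix a possible value of $N$. Let $\Pr_\pi[N]$ and $\Pr_q[N]$ be its probabilities when the outcomes are drawn independently from $(\pi_t)$ and from $(q_t)$. Let $\Sigma=\sum_t\Gamma(\pi_t)$ and $\Delta=\det(I+\Sigma)^{1/2}$, neither of which depends on $N$.

\emph{Step 1: change of measure.} For every possible outcome sequence with counts $N$,
\[
\sum_t\log\frac{q_t(W_t)}{\pi_t(W_t)}=\sum_t\KL(q_t\|\pi_t)+\Big\langle N-\sum_tq_t,\ \hat\phi-\phi^*\Big\rangle .
\]
The first term is at least $\HH$. By \eqref{eq:stationary} and the convexity of $\psi$, the second is at least $\eta(\psi(\hat\phi)-\psi(\phi^*))\ge-1$. Hence $\Pr_\pi[N]\le e^{1-\HH}\Pr_q[N]$.

\emph{Step 2: each count vector is unlikely.} For $u\in\mathbb R^k$, let
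\[
\mathcal E(u)=\sum_t\sum_{w,w'}q_t(w)q_t(w')\sin^2\frac{u_w-u_{w'}}2 .
\]
We have $|\sum_wq_t(w)e^{iu_w}|^2=1-2\sum_{w,w'}q_t(w)q_t(w')\sin^2\frac{u_w-u_{w'}}2$. So Fourier inversion gives
\[
\Pr_q[N]\le(2\pi)^{-k}\int_{[0,2\pi]^k}e^{-\mathcal E(u)}\,du .
\]
Split the domain into $4^k$ cubes of side $\pi/2$. In one cube, let $u^0$ minimize $\mathcal E$, and write $v=u-u^0$. Since $|\sin(x-y)|\le|\sin x|+|\sin y|$, we have $\mathcal E(v)\le2\mathcal E(u)+2\mathcal E(u^0)\le4\mathcal E(u)$. Since $|v_w-v_{w'}|\le\pi$, we also have $\mathcal E(v)\ge\frac2{\pi^2}\sum_t\Var_{q_t}(v)$. By \eqref{eq:pointwise}, $\Var_{\pi_t}(v)\le2\Var_{q_t}(v)+2\pi^2H_t^2$. Therefore
\[
\mathcal E(u)\ \ge\ \frac1{4\pi^2}\sum_t\Var_{q_t}(v)\ \ge\ \frac{v^\top\Sigma v}{8\pi^2}-\frac\HH4\ \ge\ \frac{v^\top(I+\Sigma)v}{8\pi^2}-\frac k{32}-\frac\HH4 .
\]
Integrating the Gaussian over $\mathbb R^k$ and summing over the cubes gives $\Pr_q[N]\le e^{Ck+\HH/4}/\Delta$. With Step 1,
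\begin{equation}\label{eq:point}
\Pr_\pi[N]\le e^{Ck-3\HH/4}/\Delta .
\end{equation}

\emph{Step 3: there are few count vectors with $\HH\le h$.} Let $\xi_t=\sqrt{q_t}-\sqrt{\pi_t}$, with operations on vectors taken coordinatewise. Then $q_t-\pi_t=2\sqrt{\pi_t}\,\xi_t+\xi_t^2$, and summing the coordinates gives $2\langle\sqrt{\pi_t},\xi_t\rangle=-H_t^2$. So $q_t-\pi_t=x_t+y_t$, where
\[
x_t=2\big(\sqrt{\pi_t}\,\xi_t-\langle\sqrt{\pi_t},\xi_t\rangle\pi_t\big),\qquad y_t=\xi_t^2-H_t^2\pi_t .
\]
Here $\|y_t\|_1\le2H_t^2$, and $\langle v,x_t\rangle\le2H_t\sqrt{\Var_{\pi_t}(v)}$ for all $v$. Write $\|x\|_*=\|(I+\Sigma)^{-1/2}x\|_2\le\|x\|_2$. By the Cauchy--Schwarz inequality, $\|\sum_tx_t\|_*\le2\sqrt h$. By \eqref{eq:stationary}, $\|N-\sum_tq_t\|_1\le2$. Thus
\[
N-\textstyle\sum_t\pi_t=x+y,\qquad\|x\|_*\le2\sqrt h,\qquad\|y\|_1\le2h+2 .
\]
Round $y$ toward zero to an integer vector $z$. The number of possible $z$ is at most
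\[
e^{(2h+2)/16}\Big(\sum_{j\in\mathbb Z}e^{-|j|/16}\Big)^k\le e^{Ck+h/8}.
\]
The unit cube centered at the integer point $N-z$ lies within $\|\cdot\|_*$-distance $\varrho=2\sqrt h+2\sqrt k$ of $\sum_t\pi_t$. So the number of possible $N-z$ is at most the volume of this ellipsoid, which is at most
\[
\Delta\,e^{\varrho^2/64}\int_{\mathbb R^k}e^{-\|v\|_2^2/64}\,dv\le\Delta\,e^{Ck+h/8}.
\]
Hence at most $\Delta\,e^{Ck+h/4}$ count vectors have $\HH\le h$.

Combining this with \eqref{eq:point}, $\Pr[h-1\le\HH\le h]\le e^{Ck-h/2}$ for every integer $h\ge1$. Multiplying by $e^{h/4}$ and summing over $h$ proves the claim.
\end{proof}

The next two proofs use standard facts about connected electrical networks \citep[Chapter 2]{lyons2016}. Effective resistance is a metric. The potential of a unit current from $w$ to $w'$ attains its extremes at $w$ and $w'$, so its oscillation equals the resistance between them. Here $\osc(v)=\max_wv_w-\min_wv_w$.

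\begin{proof}[Proof of Claim~\ref{claim:stable}]
For $\tau\in[0,1]$, give sample $t$ the weight $1-\tau$ in $G$. Let $\phi(\tau)$ be the minimizer, $\Lambda_\tau$ the Hessian at $\phi(\tau)$, and $q^\tau=P_{\phi(\tau)}(X_t)$. Then $q^0=q_t$ and $q^1=q_t^-$. By the implicit function theorem, $\phi(\tau)$ is smooth modulo constants, and
\[
\Lambda_\tau\phi'(\tau)=q^\tau-e_{W_t}=\sum_wq^\tau(w)(e_w-e_{W_t}).
\]

Suppose that $\osc(\phi(\tau)-\hat\phi)\le1$. Then every fitted probability is within a factor $e$ of its value at $\tau=0$, and every product of two is within a factor $e^2$. The definition of $h_t$ gives $\Gamma(q_t)\preceq h_t\Lambda$. Hence
\[
\Lambda_\tau\succeq e^{-2}\big(\Lambda-\Gamma(q_t)\big)\succeq\Lambda/15 .
\]
So the resistances of $\Lambda_\tau$ are at most $15R$. Since $\phi'(\tau)$ is an average of potentials of unit currents,
\[
\osc(\phi'(\tau))\le15\sum_wq^\tau(w)R(W_t,w)\le15e\,d_t<1 .
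\]
By continuity, $\osc(\phi(\tau)-\hat\phi)\le1$ therefore holds on all of $[0,1]$. Moreover,
\[
\Big\|\frac d{d\tau}\sqrt{q^\tau}\Big\|_2^2=\frac14\Var_{q^\tau}(\phi')\le\frac e4\Var_{q_t}(\phi')\le\frac{15e}4h_t\,\phi'^\top\Lambda_\tau\phi'\le11h_t .
\]
The last step uses $\phi'^\top\Lambda_\tau\phi'=\langle\phi',q^\tau-e_{W_t}\rangle\le\osc(\phi')\le1$. Integrating the speed over $[0,1]$ gives $H(q_t^-,q_t)\le\sqrt{11h_t}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:far}]
Let
\[
Y=\max_{A,B}\ \sum_t\big(\mathbf 1\{W_t\in A\}-2\pi_t(A)\big)\pi_t(B),
\]
where $A$ and $B$ range over sets of outcomes. Taking $B=\emptyset$ shows $Y\ge0$. Since $e^x\le1+2x$ on $[0,1]$, each of the $4^k$ sums has exponential moment at most $1$. So $\E e^Y\le4^k$.

By \eqref{eq:pointwise}, $q_t(B)\le2\pi_t(B)+2H_t^2$. Applying \eqref{eq:pointwise} to $\pi_t\otimes\pi_t$ and $q_t\otimes q_t$, whose squared Hellinger distance is at most $2H_t^2$, gives $\pi_t(A)\pi_t(B)\le2q_t(A)q_t(B)+4H_t^2$. Hence, for all $A$ and $B$,
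\begin{equation}\label{eq:cuts}
\sum_t\mathbf 1\{W_t\in A\}\,q_t(B)\le2Y+18\HH+8\sum_tq_t(A)q_t(B).
\end{equation}

Now fix the sample and choose $A,B$ at random. Let $u$ be a centered Gaussian vector with covariance $\Lambda^+$, so that $u_w-u_{w'}$ has variance $R(w,w')$. Let $U$ be independent and uniform on $[0,4)$. Put $w$ in $A$ if $(u_w+U)\bmod4\in[0,1)$, and in $B$ if $(u_w+U)\bmod4\in[2,3)$. Then:
\begin{itemize}
\item $\Pr[w\in A,\ w'\in B]\le\Pr[|u_w-u_{w'}|\ge1]\le R(w,w')$.
\item If $R(w,w')\ge\frac1{100}$, then $\Pr[w\in A,\ w'\in B]\ge\kappa$ for an absolute constant $\kappa>0$. Indeed, $(u_{w'}-u_w)\bmod4$ has a density bounded below by an absolute constant. When it lies in $[\frac32,\frac52]$, the event holds with probability at least $\frac18$ over $U$.
\end{itemize}
By the first item and \eqref{eq:foster}, the expectation of $\sum_tq_t(A)q_t(B)$ is at most $2\sum_th_t\le2k$.

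Consider an index $t$ with $h_t\le\frac1{400}$ and $d_t>\frac1{50}$. For $w\sim q_t$, the quantity $\sum_{w'}q_t(w')R(w,w')$ has mean $2h_t\le\frac1{200}$. So it is at most $\frac1{100}$ with probability at least $\frac12$. For such $w$, the triangle inequality gives $R(W_t,w)\ge d_t-\frac1{100}\ge\frac1{100}$. By the second item, this index contributes at least $\kappa/2$ to the expectation of the left side of \eqref{eq:cuts}. The number of such indices is therefore at most $\frac2\kappa(2Y+18\HH+16k)$.
\end{proof}

\end{document}
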